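\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\one{\mathbf{1}}

\title{Nearest codewords in nonbinary codes of even distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unrestricted codes of distance $2t+2$ in the Hamming graphs $H(n,q)$, where $q\ge3$ and $t\ge1$ are fixed and $n$ grows. We prove that every such code has a word at distance $t+1$ with only $o(n)$ nearest codewords. More precisely, for every $\varepsilon>0$, a random codeword corrupted by $t+1$ random errors has at most $\varepsilon n$ nearest codewords with probability bounded away from zero. For $q=2$ this is false. As a consequence, the packing density tends to zero for completely regular codes, for uniformly packed codes, and for all codes in which the number of nearest codewords takes boundedly many values or varies by a bounded factor. We do not settle whether the density tends to zero without any such assumption.
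\end{abstract}

\section{Introduction}\label{s:intro}

The \emph{Hamming graph} $H(n,q)$ has the words of length $n$ over $\mathbb Z_q$ as vertices, two words being adjacent if they differ in one position. A nonempty set $C$ of words is a \emph{code of distance $d$} if every two of its elements are at distance at least $d$. If $d\in\{2t+1,2t+2\}$, then the radius-$t$ balls around the codewords are disjoint, and the proportion of words they cover is the \emph{packing density} of $C$. The sphere-packing bound says that the density is at most $1$; so, $|C|=O(q^n/n^t)$ for fixed $q$ and $t$.

Let $d=2t+2$. For a word $z$ at distance $t+1$ from $C$, denote by $B(z)$ the number of codewords nearest to $z$. These codewords differ from $z$ in pairwise disjoint sets of positions, whence
$$1\le B(z)\le n/(t+1).$$
The numbers $B(z)$ are the list sizes in the decoding of $t+1$ errors. They also control the size of the code: if the density is bounded away from zero, then the mean value of $B$ is of order $n$.

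In the binary case, $B(z)$ can be of order $n$ for all $z$ at once. It equals $n/2$ for the extended Hamming codes and $(n-1)/3$ for the extended Preparata codes. Moreover, the extended BCH codes have density bounded away from zero for every $t$; see \cite{MS}. The first two families are \emph{completely regular}, which means that the number of codewords at any given distance from a word depends only on the distance from this word to the code. We refer to \cite{BRZ} for a survey of such codes, to \cite{GvT} for the subclass of uniformly packed codes, and to \cite{Besp} for nonexistence results on nonbinary extended perfect codes, which correspond to the extreme value $B(z)=n/2$.

For $q\ge3$, it is not known whether long codes of a fixed even distance $d\ge4$ can have density bounded away from zero; see \cite{YD,Yekh} for the known constructions. For linear codes with $d=4$, the answer is negative by the bounds on sets without three-term progressions \cite{Mesh,EG}. Such codes even miss the sphere-packing bound by a power of $n$ \cite[Proposition~1.3]{Yekh}. This does not extend to unrestricted codes: Yekhanin \cite[Theorem~1.1]{Yekh} recently constructed, over every alphabet, codes of distance $4$ and density $\exp(-O(\sqrt{\log n}))$. So, an argument that applies to all codes cannot gain a power of $n$, and it cannot rely on a small group of syndromes. We are not aware of any earlier argument of this kind that gains an unbounded factor.

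In this paper, we prove that for $q\ge3$ the minimum of $B$ is $o(n)$ for \emph{every} code of distance $2t+2$, and that the small values of $B$ occur with non-negligible probability. No algebraic structure of the code or of the alphabet is assumed. It follows that the packing density tends to zero whenever $B$ is constant, takes boundedly many values, or varies by a bounded factor. The corresponding statement for all codes would follow if the minimum of $B$ could be replaced by its mean. We fall short of this.

The proof is based on the hypergraph removal lemma, used in the manner that goes back to Ruzsa and Szemer\'edi \cite{RS}. The words at distance $t$ from the code form an almost independent set $D$, but for $q\ge3$ every word of $D$ has a few neighbors in $D$. We show that if $B$ is almost always large, then the property ``to have few neighbors in $D$'' can be guaranteed by conditions on the edges of a suitable hypergraph. The few adjacent pairs inside $D$ then produce many simplices in this hypergraph, and the simplices produce words with small $B$.

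In Section~\ref{s:layers}, we fix the notation and describe the neighborhoods of the words of $D$. In Section~\ref{s:sums}, we estimate what happens after several additional errors. In Section~\ref{s:cyl}, we prove an approximation lemma; the proof uses the ultraproduct technique of Elek and Szegedy \cite{ES}. In Section~\ref{s:main}, we prove the main theorem, and in Section~\ref{s:dens}, we derive the restrictions on the density. Section~\ref{s:open} contains open problems.

\section{Words at distance $t$ from the code}\label{s:layers}

Throughout, $q\ge3$ and $t\ge1$ are fixed, $n>t$, and $C\subset V=\mathbb Z_q^n$ is a code of distance $2t+2$. Let $S$ be the set of words of weight $1$, and let $N=|S|=n(q-1)$. Note that $S=-S$. Denote by $D$ the set of words at distance exactly $t$ from $C$. For $z\in V$, put
$$\beta(z)=\frac1N\,|\{s\in S: z+s\in D\}|.$$
Every $x\in D$ has a unique nearest codeword $c$. The $t$ positions in which $x$ and $c$ differ are the \emph{error positions} of $x$. We call $s\in S$ \emph{fresh} for $x$ if the nonzero position of $s$ is not an error position of $x$. Finally, let
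$$E=\{(x,k)\in D\times S: x+k\in D\}.$$

\begin{lemma}\label{l:local}
{\rm(a)} If $s$ is fresh for $x\in D$, then $z=x+s$ is at distance $t+1$ from $C$, and $N\beta(z)=(t+1)B(z)$.

{\rm(b)} For every $x\in D$, there are exactly $t(q-2)$ words $k$ with $(x,k)\in E$. The nonzero position of each of them is an error position of $x$.

{\rm(c)} For every $z\in V$ and $k\in S$, there are at most $qt$ words $s\in S$ such that $(z-s,k)\in E$ and $s$ is fresh for $z-s$.
\end{lemma}

\begin{proof}
(a) The word $z$ is at distance $t+1$ from one codeword and hence at distance at least $t+1$ from the others. Each of the $B(z)$ nearest codewords is at distance $t$ from exactly $t+1$ neighbors of $z$. Every neighbor of $z$ in $D$ is counted in this way exactly once.

(b) Let $(x,k)\in E$. The codewords nearest to $x$ and to $x+k$ are at distance at most $2t+1$ from each other, so they coincide. Therefore, adding $k$ replaces the symbol in one of the $t$ error positions by one of the $q-2$ other wrong symbols. Conversely, every such replacement gives a word of $D$.

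(c) Let $i$ be the nonzero position of $k$, let $s$ be as in the statement, and let $c$ be the codeword nearest to $z-s$. Then $z$ differs from $c$ in $t+1$ positions, and by (b), $i$ is one of them. Replacing $z_i$ by $c_i$ gives a word at distance $t$ from $c$. Thus $c$ is determined by $z$, $i$, and $c_i$, which leaves at most $q$ possibilities. Given $c$, the word $s$ is one of the $t$ nonzero components of $z-c$ outside the position $i$.
\end{proof}

Since $q\ge3$, the set $E$ is nonempty. The map $(x,k)\mapsto(x+k,-k)$ permutes $E$. So, by (b), if $(x,k)$ is uniformly distributed on $E$, then each of $x$ and $x+k$ is uniformly distributed on $D$.

For $0<\varepsilon<1$, we define
$$p=p_\varepsilon(C)=\frac{|\{(x,s)\in D\times S:\beta(x+s)\le\varepsilon\}|}{|D|\,N}.$$
Our aim is to bound $p$ away from zero.

\section{Sums of several errors}\label{s:sums}

In this section, we fix $\varepsilon\in(0,1)$ and an integer $m\ge2$. For $j=(j_1,\ldots,j_m)\in S^m$, we write
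$$\sigma(j)=j_1+\ldots+j_m,\qquad \sigma_i(j)=\sigma(j)-j_i.$$
Put
$$T=\{(v,j)\in V\times S^m: v-\sigma(j)\in D\}.$$
Then $|T|=|D|N^m$. If $x\in D$ and $j\in S^m$ are independent and uniformly distributed, then $(x+\sigma(j),j)$ is uniformly distributed on $T$.

The first lemma says that if $p$ is small, then most of the sums $x+\sigma(j)$ lie in a set of size comparable with $|D|$. Let $\gamma=(\varepsilon/(10m))^m$, and let $\Omega$ be the set of all $v\in V$ such that $(v,j)\in T$ for at least $\gamma N^m$ tuples $j$.

\begin{lemma}\label{l:omega}
At most $(mp+\frac1{10})|T|$ pairs $(v,j)\in T$ satisfy $v\notin\Omega$. Moreover,
\begin{equation}\label{eq:omega}
\Bigl(\frac9{10}-mp\Bigr)|D|\le|\Omega|\le\frac{|D|}\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By an \emph{$i$-line}, we mean a set of $N$ pairs $(v,j)\in V\times S^m$ that differ only in $j_i$. Such a line contains exactly $N\beta(z)$ elements of $T$, where $z=v-\sigma_i(j)$. Call the line \emph{poor} if $\beta(z)\le\varepsilon$, and \emph{rich} otherwise. For $(v,j)\in T$, we have $z=x+j_i$ with $x=v-\sigma(j)\in D$. Hence, for each $i$, exactly $p|T|$ elements of $T$ lie on poor $i$-lines. The number of rich $i$-lines is at most $|T|/(\varepsilon N)$.

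Delete from $T$ all elements that lie on a poor line. Put $\theta=\varepsilon/(10m)$. Next, as long as some rich line has at least one but fewer than $\theta N$ remaining elements, delete these elements. Each line is treated at most once. So, the total number of deleted elements is at most
$$mp|T|+m\cdot\frac{|T|}{\varepsilon N}\cdot\theta N=\Bigl(mp+\frac1{10}\Bigr)|T|.$$
Each of the $m$ lines through a remaining element $(v,j)$ contains at least $\theta N$ remaining elements. Changing $j_1,\ldots,j_m$ in turn, we find at least $(\theta N)^m=\gamma N^m$ remaining elements with the same $v$. Thus $v\in\Omega$, and the first claim follows.

The number of pairs $(v,j)\in T$ with $v\in\Omega$ lies between $\gamma|\Omega|N^m$ and $|\Omega|N^m$. This gives (\ref{eq:omega}).
\end{proof}

Next, we bound $\beta$ from above by a function of a special form. The idea is that a word that has a neighbor in $D$ in one of $m$ sampled directions is unlikely to belong to $D$ itself. For $(w,j)\in V\times S^m$, define
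\begin{align}
\varphi(w,j)&=\frac1N\sum_{r\in S}\ \prod_{i=1}^m\bigl(1-\one_D(w+r-\sigma_i(j))\bigr),\label{eq:phi}\\
\psi(w,j)&=\frac1N\sum_{r\in S}\ \sum_{i=1}^m\one_E(w+r-\sigma(j),\,j_i).\nonumber
\end{align}
Note that the $i$th factor in (\ref{eq:phi}) does not depend on $j_i$.

\begin{lemma}\label{l:phi}
{\rm(a)} $\beta(w-\sigma(j))\le\varphi(w,j)+\psi(w,j)$ for all $(w,j)\in V\times S^m$.

{\rm(b)} The mean value of $\varphi$ on $T$ is at most $p+(1-\varepsilon)^m$.

{\rm(c)} The sum of $\psi$ over $V\times S^m$ equals $mt(q-2)|D|N^{m-1}$.
\end{lemma}

\begin{proof}
Put $y=w-\sigma(j)$, so that $w+r-\sigma_i(j)=y+r+j_i$.

(a) Suppose that $y+r\in D$. If none of the words $y+r+j_i$ is in $D$, then $r$ contributes $1/N$ to $\varphi$. Otherwise, $(y+r,j_i)\in E$ for some $i$, and $r$ contributes at least $1/N$ to $\psi$.

(b) For fixed $y$ and $r$, the mean of $\prod_i(1-\one_D(y+r+j_i))$ over $j\in S^m$ is $(1-\beta(y+r))^m$. It remains to average over $(y,r)\in D\times S$ and use the definition of $p$.

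(c) For each $i$, exactly $|E|N^m$ triples $(y,j,r)$ satisfy $(y+r,j_i)\in E$. By Lemma~\ref{l:local}(b), $|E|=t(q-2)|D|$.
\end{proof}

\section{Approximation by cylinders}\label{s:cyl}

In this section, $X$ and $S$ are arbitrary nonempty finite sets. The elements of $X\times S^m$ are written as $(w,j)$. A \emph{cylinder} is a set of the form $U_1\cap\ldots\cap U_m$, where $U_i\subset X\times S^m$ and the membership of $(w,j)$ in $U_i$ does not depend on $j_i$.

We will show that a small value of a function of the form (\ref{eq:phi}) can usually be guaranteed by membership in a cylinder. It is essential that the error in (ii) below tends to zero while the number of cylinders stays fixed. For $m=2$, the lemma is a form of the known continuity of codegrees in graph limits \cite{LS}.

\begin{lemma}\label{l:cyl}
Let $m\ge2$, $0<a<b$, and $\eta>0$. Assume that for every $n$ from an infinite set of positive integers we are given nonempty finite sets $X$, $S$ and functions $g_1,\ldots,g_m:X\times S^m\times S\to[0,1]$ such that $g_i(w,j,r)$ does not depend on $j_i$. Put
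$$\varphi(w,j)=\frac1{|S|}\sum_{r\in S}\ \prod_{i=1}^m g_i(w,j,r).$$
Then there are a constant $R$ and an infinite subsequence of the indices $n$, for each of which there is a union $G$ of at most $R$ cylinders such that

{\rm(i)} at most $\eta|X||S|^m$ pairs outside $G$ satisfy $\varphi\le a$;

{\rm(ii)} the number of pairs in $G$ with $\varphi>b$ is $o(|X||S|^m)$ along the subsequence.
\end{lemma}

\begin{proof}
Fix a nonprincipal ultrafilter on the set of indices, and let each of the variables $w,j_1,\ldots,j_m,r$ range over the ultraproduct of the corresponding finite sets. For every list of these variables, the product of their ranges carries the Loeb probability measure. We use the following standard facts; see \cite{ES}.

(L1) The ultraproduct of a sequence of subsets is measurable, and its measure is the ultralimit of their densities. Every measurable set differs from such an ultraproduct by a null set. Projections onto shorter lists of variables preserve the measure.

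(L2) The ultralimit of uniformly bounded functions is measurable, and its integral is the ultralimit of their mean values.

(L3) Fubini's theorem holds. That is, if the variables of a bounded measurable function are split into two groups, then almost all sections are measurable, their integrals form a measurable function, and the total integral equals the iterated one.

We keep the names $g_i$ and $\varphi$ for the ultralimits. By (L2), $\varphi=\int\prod_i g_i\,dr$. Put $M=\{1,\ldots,m\}$, and write $j_I=(j_i)_{i\in I}$ for $I\subset M$. A \emph{measurable cylinder} is an intersection $U_1\cap\ldots\cap U_m$, where $U_i$ is a measurable set in the variables $(w,j_{M\setminus\{i\}})$.

Call a bounded measurable function $f(w,j)$ \emph{good} if for every $\xi>0$ there are a finite linear combination $f'$ of indicators of measurable cylinders and bounded measurable functions $e_i(w,j_{M\setminus\{i\}})\ge0$ such that
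\begin{equation}\label{eq:good}
|f-f'|\le e_1+\ldots+e_m\ \mbox{ almost everywhere},\qquad\sum_i\int e_i\le\xi .
\end{equation}
Good functions form a linear space. If $I\ne M$, then this space is closed under multiplication by the indicator of a measurable set in the variables $(w,j_I)$.

\smallskip
\emph{Claim. Let $\mathcal F$ be a nonempty family of proper subsets of $M$ that is closed under taking subsets. For $J\in\mathcal F$, let $h_J(w,j_J,r)$ be bounded and measurable. Then $f=\int\prod_{J\in\mathcal F}h_J\,dr$ is good.}
\smallskip

We use induction on $|\mathcal F|$. If $\mathcal F=\{\emptyset\}$, then $f$ depends only on $w$. It is a uniform limit of simple functions of $w$ and hence is good.

Otherwise, take an inclusion-maximal $I\in\mathcal F$; it is nonempty. In the space of the variables $(w,j_I,r)$, let $\mathcal A$ be the $\sigma$-algebra generated by the measurable sets in $(w,j_I)$ and the measurable sets in $(w,j_J,r)$, $J\subsetneq I$. Let $\bar h$ be the conditional expectation of $h_I$ with respect to $\mathcal A$. Denote by $h^*$ the product of the functions $h_J$, $J\in\mathcal F\setminus\{I\}$.

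Take any bounded measurable function $u(w,j)$. By the maximality of $I$, we have $J\cap I\subsetneq I$ for all $J\in\mathcal F\setminus\{I\}$. Therefore, for almost every fixed value of $j_{M\setminus I}$, the section of $uh^*$ is $\mathcal A$-measurable and so is orthogonal to $h_I-\bar h$. By (L3), $\int uh^*(h_I-\bar h)=0$. Since $u$ is arbitrary,
$$f=\int\bar h\,h^*\,dr\qquad\mbox{almost everywhere}.$$

The indicators of the sets $A\cap\bigcap_{J\subsetneq I}A_J$, where $A$ is measurable in $(w,j_I)$ and $A_J$ is measurable in $(w,j_J,r)$, span a dense subspace of $L^1(\mathcal A)$. For each such set, the function
$$\one_A\int h^*\prod_{J\subsetneq I}\one_{A_J}\,dr$$
is good, by the induction hypothesis for $\mathcal F\setminus\{I\}$ and because $I\ne M$. Hence, if $h'$ is a finite linear combination of these indicators, then $f_1=\int h'h^*\,dr$ is good. Moreover, almost everywhere,
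$$|f-f_1|\le\|h^*\|_\infty\int|\bar h-h'|\,dr .$$
The right side depends only on $(w,j_I)$, so it can be included in $e_i$ for any $i\notin I$. Its integral can be made arbitrarily small by the choice of $h'$. The claim is proved.
\smallskip

Apply the claim to the family of all proper subsets of $M$, with $h_{M\setminus\{i\}}=g_i$ and the other $h_J$ equal to $1$. We see that $\varphi$ is good. Put $\tau=(b-a)/3$, and take $\varphi'$, $e_1,\ldots,e_m$ as in (\ref{eq:good}) with $\xi=\eta\tau/(2m)$. The set
$$G^*=\{\varphi'\le a+\tau\}\cap\bigcap_{i=1}^m\{e_i\le\tau/m\}$$
is a union of finitely many, say $R$, measurable cylinders. Indeed, it belongs to a Boolean algebra generated by finitely many sets each of which does not depend on some $j_i$, and the atoms of such an algebra are cylinders.

Almost everywhere on $G^*$, we have $\varphi\le a+2\tau<b$. At almost every point outside $G^*$ with $\varphi\le a$, some $e_i$ exceeds $\tau/m$. By Markov's inequality, these points have measure at most $\eta/2$.

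By (L1), we can change each of the sets $U_i$ in each of the $R$ cylinders by a null set, in its own variables, to make it an ultraproduct. This defines a union $G$ of $R$ cylinders for every $n$. The proportion of the pairs counted in (i) has ultralimit at most $\eta/2$, and the proportion of the pairs counted in (ii) has ultralimit $0$. So, a subsequence with the required properties exists.
\end{proof}

\section{Words with few nearest codewords}\label{s:main}

Consider an $m$-uniform hypergraph whose vertex set is divided into $m+1$ parts, every edge having at most one vertex in each part. A \emph{simplex} is a set of $m+1$ vertices, one from each part, all of whose $m$-subsets are edges. We need the hypergraph removal lemma in the following form.

\begin{lemma}[\cite{Gow,NRS,RSk}, see also \cite{Tao}]\label{l:rem}
For every $m\ge2$ and $\kappa>0$, there is $\lambda>0$ with the following property. If all $m+1$ parts have size $N$ and at least $\kappa N^m$ edges must be deleted to destroy all simplices, then there are at least $\lambda N^{m+1}$ simplices.
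\end{lemma}

\begin{proposition}\label{p:main}
For every $\varepsilon\in(0,1)$, there is $\delta>0$ such that $p_\varepsilon(C)\ge\delta$ for all sufficiently large $n$ and all codes $C$ of distance $2t+2$ in $H(n,q)$.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of codes with $n\to\infty$ and $p=p_\varepsilon(C)\to0$. Fix $m\ge2$ such that $(1-\varepsilon)^m\le\varepsilon/30$. We use $T$, $\gamma$, $\Omega$, $\varphi$, and $\psi$ from Section~\ref{s:sums}. By (\ref{eq:omega}), for large $n$,
\begin{equation}\label{eq:size}
|D|/2\le|\Omega|\le|D|/\gamma .
\end{equation}
Apply Lemma~\ref{l:cyl} to the restriction of $\varphi$ to $\Omega\times S^m$, with $a=\varepsilon/3$, $b=2\varepsilon/3$, and $\eta=\gamma/10$. After passing to a subsequence, we obtain a constant $R$ and sets $G\subset\Omega\times S^m$. The rest of the proof consists of three steps.

\smallskip
(I) \emph{Choice of a cylinder.} Choose $(x,k)\in E$ and $j\in S^m$ independently and uniformly, and put
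$$v=x+\sigma(j),\qquad w=v+k .$$
Both $x$ and $x+k$ are uniform on $D$. Hence each of the pairs $(v,j)$ and $(w,j)$ is uniform on $T$. We estimate the probabilities of the following events.
\begin{itemize}
\item Some $j_i$ is not fresh for $x$. The probability is at most $mt/n$.
\item $v\notin\Omega$ or $w\notin\Omega$. By Lemma~\ref{l:omega}, the probability is at most $2/10+o(1)$.
\item $\varphi(w,j)>\varepsilon/3$. By Lemma~\ref{l:phi}(b) and Markov's inequality, the probability is at most $1/10+o(1)$.
\item $w\in\Omega$ and $\varphi(w,j)\le\varepsilon/3$, but $(w,j)\notin G$. By Lemma~\ref{l:cyl}(i) and (\ref{eq:size}), the probability is at most $\eta|\Omega|/|D|\le1/10$.
\end{itemize}
For large $n$, none of these events occurs with probability at least $1/2$. Hence one of the cylinders $U=U_1\cap\ldots\cap U_m$ forming $G$ is such that, with probability at least $1/(2R)$,
\begin{equation}\label{eq:marked}
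\mbox{all $j_i$ are fresh for $x$},\qquad v\in\Omega,\qquad(v+k,j)\in U .
\end{equation}
Call a triple $(x,k,j)$ with $(x,k)\in E$ \emph{marked} if it satisfies (\ref{eq:marked}). Since $|E|\ge|D|\ge\gamma|\Omega|$, there are at least $\gamma|\Omega|N^m/(2R)$ marked triples.

\smallskip
(II) \emph{Application of the removal lemma.} For each $v\in\Omega$, define a hypergraph $\Gamma_v$. Its $m+1$ parts are copies of $S$, corresponding to the variables $k,j_1,\ldots,j_m$. Its edges are the following:
\begin{itemize}
\item $(j_1,\ldots,j_m)$ is an edge if $v-\sigma(j)\in D$;
\item $(k,(j_l)_{l\ne i})$ is an edge if $v+k\in\Omega$ and $(v+k,j)\in U_i$.
\end{itemize}
The second condition is well defined because $U_i$ does not depend on $j_i$. Thus $(k,j)$ is a simplex of $\Gamma_v$ if and only if
\begin{equation}\label{eq:simplex}
v-\sigma(j)\in D\qquad\mbox{and}\qquad(v+k,j)\in U .
\end{equation}
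Every marked triple $(x,k,j)$ gives a simplex $(k,j)$ of $\Gamma_{x+\sigma(j)}$, which we also call marked. The triple is recovered from $v$ and the simplex.

Every edge of $\Gamma_v$ lies in at most $qt$ marked simplices. Indeed, an edge $(j_1,\ldots,j_m)$ determines $x$, and Lemma~\ref{l:local}(b) leaves at most $t(q-2)$ choices for $k$. An edge $(k,(j_l)_{l\ne i})$ determines $k$ and $z=v-\sigma_i(j)=x+j_i$, and Lemma~\ref{l:local}(c) leaves at most $qt$ choices for $j_i$.

In particular, each $\Gamma_v$ has at most $qtN^m$ marked simplices, while their mean number over $v\in\Omega$ is at least $\gamma N^m/(2R)$. Put $\kappa=\gamma/(4Rqt)$. Then at least $\kappa|\Omega|$ of the hypergraphs have at least $\kappa qtN^m$ marked simplices each. In such a hypergraph, one must delete at least $\kappa N^m$ edges to destroy all simplices. By Lemma~\ref{l:rem}, at least
$$\kappa\lambda|\Omega|N^{m+1}$$
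triples $(v,k,j)$ satisfy (\ref{eq:simplex}). Here $\kappa$ and $\lambda$ do not depend on $n$.

\smallskip
(III) \emph{Counting.} By Lemma~\ref{l:cyl}(ii), only $o(|\Omega|N^m)$ pairs $(w,j)\in U$ have $\varphi(w,j)>2\varepsilon/3$. By Lemma~\ref{l:phi}(c) and (\ref{eq:size}), only $O(|\Omega|N^{m-1})$ pairs have $\psi(w,j)>\varepsilon/3$. A pair $(w,j)$ has the form $(v+k,j)$ for at most $N$ triples $(v,k,j)$. So, by Lemma~\ref{l:phi}(a), there are at least $(\kappa\lambda-o(1))|\Omega|N^{m+1}$ triples $(v,k,j)$ for which the word $x=v-\sigma(j)$ satisfies
$$x\in D,\qquad\beta(x+k)\le\varepsilon .$$
Each pair $(x,k)$ comes from at most $N^m$ triples. Therefore
$$p\,|D|\,N\ge(\kappa\lambda-o(1))\,|\Omega|\,N .$$
Together with (\ref{eq:size}), this contradicts $p\to0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
For all integers $q\ge3$, $t\ge1$ and every $\varepsilon>0$, there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $C$ be any code of distance $2t+2$ in $H(n,q)$. Choose a codeword $c$ uniformly at random, and then choose a word $z$ at distance $t+1$ from $c$ uniformly at random. Then
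$$\Pr\bigl(B(z)\le\varepsilon n\bigr)\ge\delta .$$
In particular, the minimum of $B$ is $o(n)$, uniformly over all such codes.
\end{theorem}

\begin{proof}
Take $\varepsilon'\in(0,1)$ with $\varepsilon'(q-1)/(t+1)\le\varepsilon$. By Proposition~\ref{p:main}, there is $\delta>0$ such that $p_{\varepsilon'}(C)\ge2\delta$ for large $n$. The pairs $(x,s)\in D\times S$ in which $s$ is not fresh for $x$ form the proportion $t/n$ of all pairs. So, for large $n$, a proportion at least $\delta$ of the fresh pairs satisfy $\beta(x+s)\le\varepsilon'$. For these pairs, $B(x+s)\le\varepsilon n$ by Lemma~\ref{l:local}(a). Finally, every pair $(c,z)$ from the statement arises from exactly $t+1$ fresh pairs $(x,s)$, where $c$ is the codeword nearest to $x$ and $z=x+s$.
\end{proof}

\begin{remark}
The assumption $q\ge3$ is used only to ensure that $E$ is nonempty. It cannot be omitted, as the extended Hamming and Preparata codes show.
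\end{remark}

\begin{remark}
For $t=1$, the threshold $\varepsilon n$ cannot be replaced by $n^{1-\varepsilon}$. By \cite[Theorem~1.1]{Yekh}, there are codes of distance $4$ and size at least $q^n/(n\,e^{K\sqrt{\log n}})$, where $K=K(q)>0$. For such a code, the number of pairs $(c,z)$ is at least of order $nq^ne^{-K\sqrt{\log n}}$. For any $h>0$, at most $hq^n$ of these pairs satisfy $B(z)\le h$. Hence the probability that $B(z)\le n\,e^{-2K\sqrt{\log n}}$ tends to zero.
\end{remark}

\section{Restrictions on the packing density}\label{s:dens}

In this section, we show that a long code whose density is not small must be very irregular at distance $t+1$.

\begin{theorem}\label{th:dens}
For all integers $q\ge3$, $t\ge1$, $\ell\ge1$ and every $\alpha>0$, there is $n_0$ with the following property. If $n\ge n_0$ and a code $C$ of distance $2t+2$ in $H(n,q)$ has packing density at least $\alpha$, then there are words $z_0,\ldots,z_\ell$ at distance $t+1$ from $C$ such that
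$$B(z_{i+1})<B(z_i)/2,\qquad i=0,\ldots,\ell-1 .$$
\end{theorem}

\begin{proof}
Let $P=|C|\binom n{t+1}(q-1)^{t+1}$ be the number of pairs $(c,z)$ from Theorem~\ref{th:main}. The ratio of $\binom n{t+1}(q-1)^{t+1}$ to the size of a radius-$t$ ball is asymptotic to $n(q-1)/(t+1)$. So, for large $n$, we have $P\ge\alpha nq^n/(t+1)$. Every word $z$ occurs in $B(z)$ pairs. Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq:upper}
\Pr\bigl(B(z)\le\varepsilon n\bigr)\le\frac{\varepsilon nq^n}P\le\frac{(t+1)\varepsilon}\alpha .
\end{equation}
Put $\varepsilon_0=1$. Given $\varepsilon_i$, take the corresponding $\delta_i$ from Theorem~\ref{th:main}, and choose $\varepsilon_{i+1}>0$ such that $2(t+1)\varepsilon_{i+1}/\alpha<\delta_i$. For large $n$ and each $i=0,\ldots,\ell$, Theorem~\ref{th:main} and (\ref{eq:upper}) give a word $z_i$ with
$$2\varepsilon_{i+1}n<B(z_i)\le\varepsilon_in .$$
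These words are as required.
\end{proof}

\begin{corollary}\label{c:values}
Let $q\ge3$, $t\ge1$, and $\ell\ge1$ be fixed. Assume that $C$ is a code of distance $2t+2$ in $H(n,q)$ such that either $B$ takes at most $\ell$ different values, or $\max B\le\ell\min B$. Then $|C|=o(q^n/n^t)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
The words from Theorem~\ref{th:dens} give $\ell+1$ different values of $B$, and $B(z_0)/B(z_\ell)>2^\ell>\ell$. So, for every $\alpha>0$, the density is less than $\alpha$ if $n$ is large.
\end{proof}

The corollary applies, for example, if the automorphism group of $C$ has a bounded number of orbits on the words at distance $t+1$ from $C$. For completely regular codes, and in particular for the uniformly packed codes of \cite{GvT}, the function $B$ is constant, and we get more.

\begin{corollary}\label{c:cr}
Let $q\ge3$ and $t\ge1$ be fixed, and let $C$ be a completely regular code of distance $2t+2$ in $H(n,q)$. Let $c_{t+1}$ be the number of neighbors in $D$ of a word at distance $t+1$ from $C$. Then $c_{t+1}=o(n)$ and $|C|=o(q^n/n^t)$ as $n\to\infty$.
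\end{corollary}

\begin{proof}
By Lemma~\ref{l:local}(a), $c_{t+1}=(t+1)B$. It remains to apply Theorem~\ref{th:main} and Corollary~\ref{c:values}.
\end{proof}

\section{Open problems}\label{s:open}

\begin{problem}
Let $q\ge3$ and $t\ge1$. Is it true that every code of distance $2t+2$ in $H(n,q)$ has size $o(q^n/n^t)$? By (\ref{eq:upper}), it would suffice to prove Theorem~\ref{th:main} with $\delta/\varepsilon\to\infty$ as $\varepsilon\to0$. The first case is $q=3$, $t=1$.
\end{problem}

\begin{problem}
Our proof gives no explicit estimate of the term $o(n)$. How large can the minimum of $B$ be for a nonbinary code of distance $2t+2$? In particular, can it be $n^{1-o(1)}$ for $t=1$?
\end{problem}

\end{document}
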